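\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\AAA}{\mathcal A}
\newcommand{\BBB}{\mathcal B}
\newcommand{\HHH}{\mathcal H}
\newcommand{\NNN}{\mathcal N}
\newcommand{\OOO}{\mathcal O}
\newcommand{\GGG}{\mathscr G}
\newcommand{\XXX}{\mathscr X}
\newcommand{\YYY}{\mathscr Y}
\newcommand{\Disp}{\mathscr{D}isp}
\newcommand{\fl}[1]{\lfloor #1/2\rfloor}
\newcommand{\cl}[1]{\lceil #1/2\rceil}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
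\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\uAut}{\underline{Aut}}
\DeclareMathOperator{\uEnd}{\underline{End}}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uIsom}{\underline{Isom}}

\begin{document}

\title{Smoothness of the display functor for finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lau, the functor from truncated Barsotti-Tate groups to
truncated displays is a smooth morphism of smooth stacks. We extend this
to all commutative finite locally free group schemes of $p$-power order in
characteristic $p$ for which the kernels of $p^i$, $p^iF$, and $p^iV$ are
flat; over a field this is no restriction. Such groups form smooth stacks,
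which are gerbes over explicit quotient stacks of Witt vector matrices,
and we determine the bands. We also show that in general these gerbes
extend neither to the stack of all finite group schemes nor to
$\ZZ/p^2\ZZ$.
\end{abstract}

\maketitle

\section*{Introduction}

In characteristic $p$, a truncated Barsotti-Tate (BT) group of level $n$
is almost the same as an invertible matrix of Witt vectors of length $n$,
taken up to a twisted conjugation. More precisely, Lau \cite{La2}
constructs a morphism
$$
\phi_n:\mathscr{B}\!\mathscr{T}_n\times\Spec\FF_p\to\Disp_n
$$
to the stack of truncated displays. His main theorem says that $\phi_n$
is a smooth morphism of smooth stacks and an equivalence on geometric
points. He deduces that it is a gerbe banded by a commutative
infinitesimal group scheme.

The proof was simplified in \cite{LZ}, and the band was determined by
Drinfeld \cite{Dr}. The analogue for a smooth group with a $1$-bounded
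cocharacter is due to Gardner and Madapusi \cite{GM} in level one and to
Lau \cite{La3} in general. All these results concern objects which are
flat over $\ZZ/p^n\ZZ$, so they do not apply to groups such as
$\alpha_{p^2}$ or $\ZZ/p\ZZ\times\mu_{p^2}$. For general finite group
schemes there are classification theorems, by Dieudonn\'e modules over
special rings \cite{dJ}, by perfect $F$-gauges \cite{MM}, and in the
connected case by complexes of Cartier modules \cite{KM2}. The stack of
$n$-smooth commutative groups is described and shown to be smooth in
\cite{KM1}. To our knowledge, no counterpart of the smoothness of $\phi_n$
has been available for general finite group schemes. Our purpose is to
provide one.

By a \emph{finite group} we mean a commutative finite locally free group
scheme of $p$-power order. A \emph{type} is a family $\tau$ of
non-negative integers $r_i,s_i$ for $i\ge1$ and $t_i$ for $i\ge0$, almost
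all zero. We fix a supersingular elliptic curve $E$ over $\FF_p$ and put
$$
G_\tau=\prod_{i\ge1}\bigl((\ZZ/p^i\ZZ)^{r_i}\times\mu_{p^i}^{s_i}\bigr)
\times\prod_{i\ge0}E[p^iF]^{t_i}.
$$
A finite group $G$ over an $\FF_p$-algebra \emph{has type $\tau$} if for
all $i\ge0$ the kernels of
$$
p^i:G\to G,\qquad p^iF:G\to G^{(p)},\qquad p^iV:G^{(p)}\to G
$$
are locally free of the same orders as for $G_\tau$. Every finite group
over a field of characteristic $p$ has exactly one type. Thus the stacks
$\GGG_\tau$ of finite groups of type $\tau$ stratify the stack of all
finite groups over $\FF_p$. If only $r_n$ and $s_n$ are non-zero,
$\GGG_\tau$ is the stack of truncated BT groups of level $n$, codimension
$r_n$, and dimension $s_n$.

We will define a stack $\Disp_\tau$ of \emph{finite displays} of type
$\tau$. It is the quotient of a scheme of matrices, whose entries are Witt
vectors of various lengths, by a group of such matrices. Our main result
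is the following.

\begin{Main}\label{Th-A}
For every type $\tau$, the stacks $\GGG_\tau$ and $\Disp_\tau$ are smooth
and geometrically irreducible over $\FF_p$ of dimension $-\sum_it_i^2$.
The Dieudonn\'e crystal defines a morphism
$$
\phi_\tau:\GGG_\tau\to\Disp_\tau,
$$
which is smooth and an equivalence on geometric points. For truncated BT
groups it is the morphism $\phi_n$.
\end{Main}

The list of types and the dimensions come from Dieudonn\'e theory over
perfect rings; the content of the theorem is infinitesimal. We show that
flatness of the above kernels forces the module underlying a first order
deformation to be constant. This gives the smoothness of $\GGG_\tau$.
Following the method of \cite{La2}, it then suffices to define $\phi_\tau$
over smooth rings, where a theory of elementary divisors is available.
Lau proves that $\phi_n$ is smooth by specialising to infinitesimal or
unipotent groups, which need not exist in $\GGG_\tau$. We use instead the
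weights of the Teichm\"uller action on the tangent spaces.

For $G$ of type $\tau$, let $\uAut^o(G)$ be the kernel of
$\uAut(G)\to\uAut(\phi_\tau G)$. The groups $K_i=\Ker(p^iF)$ and
$C_i=\Coker(p^iV)$ are finite locally free. Let
$\NNN(G)\subseteq\uEnd(G)$ be the closed subscheme of all $u$ such that
for each $i\ge0$ the two compositions
$$
K_i\to G\xrightarrow{u}G,\qquad G\xrightarrow{u}G\to C_i
$$
vanish after base change by the $i$-th power of Frobenius. This is a
two-sided ideal.

\begin{Main}\label{Th-B}
Let $G$ and $G'$ be finite groups of type $\tau$ over an $\FF_p$-algebra.
Then $\uIsom(G,G')\to\uIsom(\phi_\tau G,\phi_\tau G')$ is a torsor under
$\uAut^o(G)$. We have $\uAut^o(G)=1+\NNN(G)$ and $\NNN(G)^2=0$. This
group scheme is commutative, infinitesimal, and finite locally free of
order $p^{\delta(\tau)}$, where
$$
\delta(\tau)=\sum_{i,j\ge1}\min(i,j)\,(r_i+t_i)(s_j+t_j).
$$
\end{Main}

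For truncated BT groups this gives back \cite[Thm.~B]{La2} and Drinfeld's
theorem that $\uAut^o(G)$ is the $n$-th Frobenius kernel of $\uAut(G)$.
In general it presents the automorphism group scheme of any finite group
over an algebraically closed field, with its non-reduced structure, as an
extension of an explicit matrix group by $\NNN(G)$.

Our computation of first order deformations also extends Grothendieck's
theorem \cite{Il} that truncated BT groups form a smooth stack over $\ZZ$.

\begin{Main}\label{Th-C}
Consider finite groups $G$ of a given order such that for all $i\ge0$ the
group $G[p^i]$ is flat and the geometric fibres of $p^iG/p^{i+1}G$ are
truncated BT groups of level one. They form a smooth algebraic stack
over $\ZZ$.
\end{Main}

One might hope for a version of Theorem \ref{Th-A} without the
stratification, or in mixed characteristic. Both are impossible, however
the target is chosen. Here and below, algebraic stacks are of finite type
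over a noetherian base and have affine diagonal.

\begin{Main}\label{Th-D}
\textup{(a)} Let $\XXX$ be the stack over $\FF_p$ of all finite groups of
order $p^h$, or its closed substack of groups annihilated by $p^n$. A
smooth morphism from $\XXX$ to an algebraic stack which is fully faithful
on geometric points is an open immersion. In particular, it does not
extend any $\phi_\tau$ with $\delta(\tau)>0$.

\textup{(b)} Assume that all $t_i$ are zero and that $r_ns_n\ne0$ for
some $n$. Then $\phi_\tau$ is not the reduction of a morphism of flat
algebraic stacks over $\ZZ/p^2\ZZ$. This applies to $\phi_n$ whenever
dimension and codimension are positive.
\end{Main}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

We write $f$ and $v$ for the Frobenius and Verschiebung of $W(R)$, and
$I_R=v(W(R))$. The length of a module is denoted by $\lg$.

\subsection{Graded modules}

A \emph{lift} of an $\FF_p$-algebra $R$ is a $p$-adically complete ring
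$S$ without $p$-torsion such that $S/pS=R$, together with a Frobenius lift
$\sigma$. There is a homomorphism $\varkappa:S\to W(S)$ with ghost
components $1,\sigma,\sigma^2,\dots$. Its composition with $W(S)\to W(R)$
is also denoted by $\varkappa$; we have $\varkappa\sigma=f\varkappa$. So a
homomorphism from $R$ to a perfect field $k$ gives a homomorphism of lifts
$S\to W(k)$. A lift of $R$ induces lifts of the rings $R[1/g]$. The word
``locally'' refers to the Zariski topology of $\Spec R$.

Let $S[\pi]$ with $\pi^2=p$ be graded by $\ZZ/2\ZZ$ so that $\pi$ is odd.
A \emph{graded module} is a graded $S[\pi]$-module $Y=P\oplus Q$, with
even part $P$ and odd part $Q$. Homomorphisms preserve the grading. For
$a\ge0$ let
$$
\Lambda_a=p^{\fl a}S\oplus p^{\cl a}S,
$$
where $\pi:Q\to P$ is the inclusion and $\pi:P\to Q$ is multiplication by
$p$. This module is free of rank one, and $\pi\Lambda_a=\Lambda_{a+1}$.
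A graded module is \emph{locally free} if it is finite projective over $S$
and locally a direct sum of copies of $\Lambda_0$ and $\Lambda_1$. An
\emph{isogeny} is a homomorphism of locally free graded modules which
becomes bijective over $S[1/p]$.

A \emph{segment} of length $b-a$ is a symbol $[a,b]$ with $0\le a\le b$.
We put $[a,b]_S=\Lambda_a/\Lambda_b$, and we define $X_S$ accordingly for
a formal finite direct sum $X$ of segments. For every $Y$ we have
\begin{equation}\label{Eq-seg}
\Hom([a,b]_S,Y)=
\begin{cases}
\Ker(\pi^{b-a}|Q)&\text{if $a$ is even,}\\
\Ker(\pi^{b-a}|P)&\text{if $a$ is odd.}
\end{cases}
\end{equation}
To a type $\tau$ we associate
$$
X_\tau=\bigoplus_{i\ge1}\bigl([0,2i]^{r_i}\oplus[1,2i+1]^{s_i}\bigr)
\oplus\bigoplus_{i\ge0}\bigl([0,2i+1]\oplus[1,2i+2]\bigr)^{t_i}.
$$

Let $S=W(k)$ for a perfect field $k$. Then $S[\pi]$ is a discrete
valuation ring. By homogeneous row and column operations, a graded module
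of finite length is a direct sum of modules $[a,b]_S$ with $a\in\{0,1\}$
and $b>a$. The two components of $\Ker\pi^j/\Ker\pi^{j-1}$ count the
segments of length $\ge j$ according to the parity of their socle. Hence
the multiplicities determine, and are determined by, the lengths of the
kernels of all $\pi^j$ on $P$ and on $Q$.

\begin{Lemma}\label{Le-count}
Let $Y=P\oplus Q$ be a graded module of finite length over $W(k)$. The
$W(k)$-modules $P$ and $Q$ are isomorphic if and only if
$Y\cong(X_\tau)_{W(k)}$ for some $\tau$. In that case
$$
\lg\End(Y)-\lg\End_{W(k)}(P)=\sum_it_i^2.
$$
\end{Lemma}

\begin{proof}
For a segment of even length, $P$ and $Q$ are isomorphic. Let $t_i$ and
$t_i'$ be the multiplicities of $[0,2i+1]$ and $[1,2i+2]$ in $Y$. For
$j\ge1$ the multiplicities of $W_j(k)$ in $P$ and in $Q$ differ by
$(t_j-t_j')-(t_{j-1}-t_{j-1}')$. So $P\cong Q$ if and only if $t_j-t_j'$
is independent of $j$, and thus zero.

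Assume this. Let $Z,Z'$ be two of the summands of $Y$, and let $\mu$ be
the minimum of their lengths. By \eqref{Eq-seg}, $\Hom(Z,Z')$ has length
$\mu/2$ if $\mu$ is even and $(\mu\pm1)/2$ if $\mu$ is odd. The sign is
reversed when the grading of $Z$ or of $Z'$ is shifted. Since the two
segments of a given odd length occur equally often, the signs cancel in
the sum. If $n_j$ is the number of segments of length $\ge j$, we get
$$
\lg\End(Y)=\frac12\sum_{j\ge1}n_j^2,\qquad
\lg\End_{W(k)}(P)=\sum_{i\ge0}\Bigl(\frac{n_{2i+1}+n_{2i+2}}2\Bigr)^2,
$$
where the term in brackets is $\lg(p^iP/p^{i+1}P)$. Now use
$n_{2i+1}-n_{2i+2}=2t_i$.
\end{proof}

\begin{Lemma}\label{Le-normal}
Let $S$ be a lift of a reduced ring $R$, and let $\partial:Z^0\to Z^1$ be
an isogeny with cokernel $Y$. Assume that there is a sum of segments $X$
with $Y\otimes_SW(k)\cong X_{W(k)}$ for all geometric points $R\to k$.
Then locally $\partial$ is a direct sum of inclusions
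$\Lambda_b\to\Lambda_a$, and $Y\cong X_S$.
\end{Lemma}

\begin{proof}
Both components of $Y/\pi Y$ have constant fibre dimension, so they are
projective over the reduced ring $R$. Hence locally there are homogeneous
bases in which $\partial\equiv1\oplus0$ modulo $\pi$. After row and
column operations, $\partial=1\oplus\partial'$ with $\partial'\equiv0$
modulo $\pi$. We may thus assume that $\partial(Z^0)\subseteq\pi Z^1$. If
$X=0$, then $Z^0=Z^1=0$. Otherwise $Z^0\to\pi Z^1$ satisfies the
hypothesis with $\pi X$ in place of $X$, and we conclude by induction on
the length of $X$.
\end{proof}

\subsection{Windows and finite groups}\label{Subse-win}

Let $S$ be a lift of $R$. A \emph{window} over $S$ is a locally free
graded module with an isomorphism $\Psi:\sigma^*Q\to P$. These are the
windows over the frame $(S,pS,R,\sigma,\sigma/p)$ of \cite{La1}, with
$\Psi$ the linearisation of $F_1$. By \cite[\S2.1]{La2}, a $p$-divisible
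group $H$ over $R$ has a window $Y_S(H)$, where $P$ is the value on $S$ of
the covariant Dieudonn\'e crystal and $Q=\Ker(P\to\Lie H)$. The functor
$Y_S$ is exact and commutes with homomorphisms of lifts. In particular
$Y_S(H^{(p)})=\sigma^*Y_S(H)$.

A \emph{presentation} of a finite group $G$ is an isogeny of $p$-divisible
groups $H^0\to H^1$ with kernel $G$. Presentations exist locally by
Raynaud's theorem \cite[Thm.~3.1.1]{BBM}. If $G$ has one, we put
$$
Y_S(G)=P(G)\oplus Q(G)=\Coker(Y_S(H^0)\to Y_S(H^1)),
$$
with the induced isomorphism $\Psi:\sigma^*Q\to P$.

Let us recall from \cite[proof of Prop.~4.1]{La2} why this is a functor.
Given $u:G\to G'$ and presentations $H^\bullet$ and $H'^\bullet$, the
embedding $(1,u):G\to H^0\times H'^0$ defines a presentation
$H''^\bullet$ of $G$ with chain maps
\begin{equation}\label{Eq-roof}
H^\bullet\leftarrow H''^\bullet\to H'^\bullet.
\end{equation}
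The cone of the first is a short exact sequence. Moreover, chain maps
which agree on the kernels are homotopic. The functor $Y_S$ is exact: for
$G'\subseteq G$ consider the isogenies $H^0\to H^0/G'\to H^0/G$.

If $Q(G^{(p)})=\sigma^*Q$ is identified with $P$ by $\Psi$, the Frobenius
and Verschiebung of $G$ induce
\begin{equation}\label{Eq-FV}
Q(F)=\pi:Q\to P,\qquad Q(V)=\pi:P\to Q.
\end{equation}
It suffices to see this for $p$-divisible groups. There $P(F)$ is the map
$V^\sharp$ of \cite[\S2.1]{La2}, which satisfies
$V^\sharp\Psi=\sigma^*\pi$ on $\sigma^*Q$. Hence
$\sigma^*\pi\circ Q(F)=V^\sharp\pi=\sigma^*\pi\circ\Psi^{-1}\pi$. As
$\sigma^*\pi$ is injective, the first formula follows. The second follows
from $VF=p$.

Let $R$ be perfect and $S=W(R)$. A pair $(Y,\Psi)$ is then the same as a
Dieudonn\'e module with underlying module $P$. By Gabber's theorem
\cite[Cor.~6.5]{La2}, finite groups over $R$ are equivalent to those pairs
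for which $P$ is finitely presented, of projective dimension $\le1$, and
annihilated by a power of $p$. Over a perfect field this is classical; we
then write $Y(G)$, and $G$ has order $p^{\lg Q}$.

\begin{Lemma}\label{Le-type}
A finite group $G$ over a perfect field $k$ has type $\tau$ if and only
if $Y(G)\cong(X_\tau)_{W(k)}$ as graded modules. Over any field of
characteristic $p$, each finite group has a unique type. Over a reduced
$\FF_p$-algebra, a finite group has type $\tau$ if all its geometric
fibres do.
\end{Lemma}

\begin{proof}
By \eqref{Eq-FV}, the orders of the kernels of $p^i$, $p^iF$, $p^iV$
correspond to the lengths of the kernels of the powers of $\pi$ on $P$
and $Q$. For $\ZZ/p^i\ZZ$, $\mu_{p^i}$, and $E[p^iF]$ they are those of
$[0,2i]$, $[1,2i+1]$, and $[0,2i+1]\oplus[1,2i+2]$. In the last case we
use that $E[F^j]$ is the only subgroup of $E$ of order $p^j$. This proves
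the first assertion, and the second follows by Lemma \ref{Le-count}.
Finally, a finitely presented module of constant fibre dimension over a
reduced ring is projective.
\end{proof}

\subsection{Monomial rings}

Let $k$ be perfect. A \emph{monomial ring} is an Artinian local ring
$R=k[[x_1,\dots,x_n]]/\mathfrak a$ where $\mathfrak a$ is generated by
monomials. We always use the lift $W(k)[[x_1,\dots,x_n]]$ of the power
series ring with $\sigma(x_i)=x_i^p$, and its quotient $S$ by the same
monomials as a lift of $R$. The following is a variant of results of
de Jong \cite{dJ}.

\begin{Lemma}\label{Le-monomial}
Over a monomial ring or a power series ring, $Y_S$ is an equivalence from
$p$-divisible groups to windows. Over a monomial ring, $Y_S$ is fully
faithful from finite groups to pairs $(Y,\Psi)$.
\end{Lemma}

\begin{proof}
Let $R\ne k$ be a monomial ring, let $z$ be a non-zero monomial of maximal
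degree in $R$, and put $\bar R=R/zR$ and $\bar S=S/zS$. Then
$z^2=\sigma(z)=0$ in $S$. The ideal $pS+zS$ has divided powers, which
induce the trivial divided powers on $zR$. By \cite[\S2.1]{La2}, the
functor $Y_{\bar S}$ factors through windows over the frame
$\mathcal F=(S,pS+zS,\bar R,\sigma,\sigma/p)$. These are equivalent to
windows over $\bar S$ because $\sigma$ and $\sigma/p$ annihilate $zS$
\cite[Thm.~3.2]{La1}.

Windows over $S$ are equivalent to $\mathcal F$-windows with a lift of the
Hodge filtration to $R$ \cite[Lemma~4.2]{La1}. In the same way,
$p$-divisible groups over $R$ are equivalent to $p$-divisible groups over
$\bar R$ with a lift of the Hodge filtration \cite[V.1.6]{Me}. The first
assertion follows by induction on the length of $R$, and for power series
rings by passing to the limit. Under this equivalence isogenies
correspond to isogenies, since on both sides they are the homomorphisms
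that are invertible up to a power of $p$.

Let $G,G'$ be finite groups over a monomial ring, and let
$Z^\bullet,Z'^\bullet$ be the windows of presentations
$H^\bullet,H'^\bullet$. Assume that $u:G\to G'$ satisfies $Y_S(u)=0$. By
\eqref{Eq-roof} we may assume that $u$ extends to a chain map. Then
$Z^1\to Z'^1$ factors through $Z'^0$. So $H^0\to H'^0$ factors through
$H^1$, and $u=0$.

Let $w:Y_S(G)\to Y_S(G')$ be a homomorphism compatible with $\Psi$. Let
$Z''^0$ be the kernel of the map $Z''^1=Z^1\oplus Z'^1\to Y_S(G')$ given
by $(w,1)$. It is an extension of $Z^1$ by $Z'^0$ which is stable under
$F_1$, hence a window. The isogeny $Z''^0\to Z''^1$ defines a finite group
$G''$ with homomorphisms $G\to G''\leftarrow G'$, which induce $w$ and the
identity. The second is an isomorphism over $k$, hence over $R$. So $w$
comes from a homomorphism $G\to G'$.
\end{proof}

\subsection{Smooth morphisms and gerbes}

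The next lemma is an abstract form of the first part of
\cite[Thm.~4.7]{La2}.

\begin{Lemma}\label{Le-gerbe}
Let $\psi:\XXX\to\YYY$ be a smooth morphism of algebraic stacks which is
fully faithful on geometric points. Its relative inertia group is
infinitesimal and finite locally free over $\XXX$, and the diagonal
$\XXX\to\XXX\times_\YYY\XXX$ is a torsor under this group.
\end{Lemma}

\begin{proof}
A non-empty geometric fibre $\XXX_y$ is a smooth stack over an
algebraically closed field $k$ whose groupoid of $k$-points is trivial.
So $\Spec k\to\XXX_y$ is surjective, and it is flat by generic flatness.
Thus $\XXX_y$ is the classifying stack of an infinitesimal group, and its
diagonal is faithfully flat. By the fibre criterion for flatness over
$\YYY$, the diagonal of $\psi$ is faithfully flat. Hence it is a torsor
under the inertia group, which is flat, affine, and of finite type. The
augmentation ideal of this group is a nil-ideal, so the group is finite.
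\end{proof}

\section{Finite displays}

\subsection{Complexes of pairs}

Let $R$ be a reduced $\FF_p$-algebra, so that $W(R)$ has no $p$-torsion.
A \emph{pair} consists of a finite projective $W(R)$-module $P$ and a
submodule $I_RP\subseteq Q\subseteq P$ with $P/Q$ projective over $R$. Put
$\alpha(P,Q)=P$, and let $\beta(P,Q)$ be the submodule of $f^*P$ generated
by $1\otimes Q$. For a normal decomposition $P=L\oplus T$,
$Q=L\oplus I_RT$, this submodule is $f^*L\oplus pf^*T$. A display in the
sense of \cite{Zi}, not necessarily nilpotent, is the same as a pair with
an isomorphism $\Psi:\beta(P,Q)\to\alpha(P,Q)$; here
$F_1(x)=\Psi(1\otimes x)$.

Consider the descending chain of submodules of $W(R)[1/p]$
$$
J_{2i}=p^iW(R),\qquad J_{2i+1}=p^iI_R\qquad(i\in\ZZ).
$$
We call $y\in W(R)$ the \emph{coordinate} of $p^iy\in J_{2i}$ and of
$p^iv(y)\in J_{2i+1}$. In coordinates, the inclusion
$J_{2i+1}\subseteq J_{2i}$ is $v$, and $J_{2i+2}\subseteq J_{2i+1}$ is
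$f$. The pairs $M_a=(J_{2\fl a},J_a)$ satisfy
$$
\Hom(M_a,M_c)=J_{\nu(a,c)},\qquad
\nu(a,c)=2\fl c-2\fl a+\epsilon(a,c),
$$
where $\epsilon(a,c)=1$ if $a$ is even and $c$ is odd, and
$\epsilon(a,c)=0$ otherwise. We regard a module $P$ as the pair $(P,P)$.
Then $\alpha M_a=M_{2\fl a}$ and $\beta M_a=M_{2\cl a}$. On homomorphisms,
$\alpha(x)=x$ and $\beta(x)=f(x)$.

Let $\Ho(R)$ be the homotopy category of two-term complexes of pairs. A
segment $[a,b]$ defines the complex $M_b\to M_a$, so a sum of segments $X$
defines an object $X_R$ of $\Ho(R)$. Then $\alpha X$ and $\beta X$ are
again sums of segments. For two segments $[a,b]$ and $[c,d]$ we put
\begin{equation}\label{Eq-m}
m=\max(\nu(a,c),\nu(b,d)),\qquad m'=\nu(a,d),\qquad\ell=\cl{m'}-\cl m.
\end{equation}
The chain maps $[a,b]_R\to[c,d]_R$ form the group $J_m$, and the
null-homotopic ones form $J_{m'}$. In coordinates, $J_{m'}\to J_m$ is the
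product of $v^\ell$ with a power of $f$. We define the $\FF_p$-scheme
$$
\HHH([a,b],[c,d])=W_\ell.
$$
The \emph{class} of a chain map is the image of its coordinate in
$W_\ell(R)$. For sums of segments, $\HHH(X,X')$ is the corresponding
scheme of matrices; it is an affine space.

Every element of $\HHH(X,X')(R)$ is the class of a chain map. Two chain
maps have the same class if and only if they become homotopic over the
perfection of $R$, because $R$ is a subring of its perfection. Hence
composition, multiplication by Witt vectors, and the functors
$\alpha,\beta$ pass to classes, functorially in the reduced ring $R$. By
the Yoneda lemma for reduced affine schemes we get morphisms of schemes
$$
\HHH(X',X'')\times\HHH(X,X')\to\HHH(X,X''),
$$
$$
\alpha:\HHH(X,X')\to\HHH(\alpha X,\alpha X'),\qquad
\beta:\HHH(X,X')\to\HHH(\beta X,\beta X').
$$
Thus for \emph{every} $\FF_p$-algebra $R$, the sums of segments form a
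$W(R)$-linear category with a linear endofunctor $\alpha$ and an
$f$-linear endofunctor $\beta$.

\subsection{The stack of finite displays}

\begin{Defn}
For $X=X_\tau$ let $\AAA_\tau\subseteq\HHH(X,X)$ and
$\BBB_\tau\subseteq\HHH(\beta X,\alpha X)$ be the subfunctors of
isomorphisms. The stack of \emph{finite displays of type $\tau$} is
$$
\Disp_\tau=[\BBB_\tau/\AAA_\tau],\qquad
g\cdot\Psi=\alpha(g)\Psi\beta(g)^{-1}.
$$
\end{Defn}

Let $S$ be a lift of $R$. In the notation \eqref{Eq-m} we have
$\Hom([a,b]_S,[c,d]_S)=p^{\cl m}S/p^{\cl{m'}}S$. We define
$\varkappa_*:\Hom(X_S,X'_S)\to\HHH(X,X')(R)$ on matrix entries by
\begin{equation}\label{Eq-kappa}
\varkappa_*(p^{\cl m}y)=
\begin{cases}
\varkappa(y)&\text{if $m$ is even,}\\
\varkappa(\sigma y)&\text{if $m$ is odd.}
\end{cases}
\end{equation}
If $R$ is reduced, $\varkappa_*$ is induced by
$\varkappa:S[1/p]\to W(R)[1/p]$, since $p=vf$. So it preserves
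composition, and it takes $P(w)$ and $\sigma^*Q(w)$ to
$\alpha(\varkappa_*w)$ and $\beta(\varkappa_*w)$. The same holds for
monomial rings, by lifting to a power series ring. If $R$ is perfect and
$S=W(R)$, then $\varkappa_*$ is bijective. By Lemma \ref{Le-type}, for a
perfect field $k$ we get an equivalence with the action groupoid
\begin{equation}\label{Eq-points}
\GGG_\tau(k)\cong[\BBB_\tau(k)/\AAA_\tau(k)].
\end{equation}

\begin{Prop}\label{Pr-Disp}
The functors $\AAA_\tau$ and $\BBB_\tau$ are non-empty affine open
subschemes of affine spaces. The stack $\Disp_\tau$ is algebraic, smooth,
and geometrically irreducible of dimension $-\sum_it_i^2$.
\end{Prop}

\begin{proof}
Let $X$ be a sum of segments $[a,b]$ with $a\in\{0,1\}$ and $b>a$. Taking
the first Witt component of the entries between equal segments defines a
morphism from $\HHH(X,X)$ onto a product of matrix algebras. On geometric
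points it is the quotient of $\End(X_{W(k)})$ by its radical. Since the
source and the kernel are reduced, it is a ring homomorphism with
nilpotent kernel. So the units of $\HHH(X,X)$ are defined by the
invertibility of some determinants. This applies to $\AAA_\tau$. It also
applies to $\BBB_\tau$, because $\beta X_\tau\cong\alpha X_\tau$ over
$\FF_p$ by Lemma \ref{Le-count}. The dimension of $\HHH(X,X')$ is
$\lg\Hom(X_{W(k)},X'_{W(k)})$, so the same lemma gives the dimension of
$\Disp_\tau$.
\end{proof}

\section{The stack of finite groups of a given type}

Let $N$ be the order of $G_\tau$. Let $U$ be the affine $\ZZ$-scheme of
commutative and cocommutative Hopf algebra structures on the free module
of rank $N$. The condition that a coherent module is locally free of a
given rank defines a locally closed subscheme. Hence the groups of type
$\tau$ define a locally closed subscheme $U_\tau$ of $U_{\FF_p}$, and
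$$
\GGG_\tau=[U_\tau/\GL_N].
$$

\subsection{First order deformations}

The \emph{mass} of a finite groupoid is the sum of $1/|\Aut|$ over its
isomorphism classes. For a finite group acting on a finite set, the mass
of the action groupoid is the quotient of their cardinalities.

\begin{Lemma}\label{Le-mass}
Let $G$ be a finite group of type $\tau$ over $k=\FF_q$. The groupoid of
deformations $\tilde G$ of $G$ over $k[\varepsilon]$ which have type
$\tau$ has mass at most $q^{-\sum t_i^2}$. If all $t_i$ are zero, the same
bound holds for the groupoid of deformations such that all $\tilde G[p^i]$
are flat.
\end{Lemma}

\begin{proof}
We use the lift $S=W(k)[x]/(x^2)$. For every finite group $A$ over
$k[\varepsilon]$, the snake lemma applied to a presentation gives an exact
sequence
$$
0\to Y(A_k)\xrightarrow{x}Y_S(A)\to Y(A_k)\to0.
$$
So $\lg Q(A)=2\lg Q(A_k)$ over $W(k)$. If a homomorphism $u$ of finite
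groups has flat kernel, then $\Ker Q(u)=Q(\Ker u)$ because $Y_S$ is exact.

Let $Y=Y(G)$ and $\tilde Y=Y_S(\tilde G)$. If $\tilde G$ has type $\tau$,
it follows from \eqref{Eq-FV} that the kernel of $\pi^j$ on either
component of $\tilde Y$ has twice the length of the corresponding kernel
for $Y$. If all $\tilde G[p^i]$ are flat, this holds for even $j$. In both
cases of the lemma, \eqref{Eq-seg} gives
$$
\lg\Hom(Y,\tilde Y)=2\lg\Hom(Y,Y)
$$
for homomorphisms of graded $W(k)[\pi]$-modules. So the left exact
sequence
$$
0\to\Hom(Y,Y)\to\Hom(Y,\tilde Y)\to\Hom(Y,Y)
$$
is also right exact, and $\tilde Y\to Y$ splits; this is Miyata's argument
\cite{Mi}.

A splitting gives $\tilde Y\cong Y\otimes_{W(k)}S$, and the isomorphism
$\tilde\Psi$ of $\tilde Y$ becomes $(1+x\gamma)\Psi$ with
$\gamma\in\End_{W(k)}(P)$. Since $\sigma(x)=0$, the isomorphisms between
the deformations given by $\gamma$ and $\gamma'$ are the maps $1+xw$ with
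$w\in\End(Y)$ and $\gamma'=\gamma+w|_P$. By Lemma \ref{Le-monomial}, our
groupoid is equivalent to a full subgroupoid of
$[\End_{W(k)}(P)/\End(Y)]$. Now apply Lemma \ref{Le-count}.
\end{proof}

\subsection{Smoothness}

\begin{Thm}\label{Th-source}
The stack $\GGG_\tau$ is smooth and geometrically irreducible of dimension
$-\sum_it_i^2$.
\end{Thm}

\begin{proof}
Let $\Spec R$ be the perfection of $\BBB_\tau$. By Gabber's theorem, the
module $(X_\tau)_{W(R)}$ with the tautological $\Psi$ defines a finite
group over $R$, which has type $\tau$ by Lemma \ref{Le-type}. The
resulting morphism $\Spec R\to\GGG_\tau$ is surjective by
\eqref{Eq-points}. Thus $\GGG_\tau$ and $U_\tau$ are geometrically
irreducible. Taking masses in \eqref{Eq-points} gives
$$
\frac{|U_\tau(\FF_q)|}{|\GL_N(\FF_q)|}=
\frac{|\BBB_\tau(\FF_q)|}{|\AAA_\tau(\FF_q)|}
$$
for all powers $q$ of $p$. By the Lang-Weil estimate and Proposition
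\ref{Pr-Disp} we get $\dim U_\tau=N^2-\sum t_i^2$.

For $z\in U_\tau(\FF_q)$, the first groupoid of Lemma \ref{Le-mass} is the
quotient of the tangent space $T_zU_\tau$ by $\Lie\GL_N$. So
$\dim T_zU_\tau\le N^2-\sum t_i^2$. Hence $U_\tau$ is smooth at all closed
points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-C}]
Over $\ZZ[1/p]$ finite groups are \'etale, and the assertion is clear. Let
$G$ be a finite group over a perfect field of characteristic $p$. By
\eqref{Eq-FV}, the group $p^iG/p^{i+1}G$ is a truncated BT group of level
one if and only if its graded module has no segment of length one, which
means that $t_i=0$. So let $\tau$ be a type with all $t_i$ zero. Let
$U'\subseteq U$ be the locally closed subscheme where all $G[p^i]$ are
locally free of the same orders as for $G_\tau$. It suffices to show that
$U_\tau$ is open in $U'_{\FF_p}$ and that $U'$ is flat over $\ZZ$ along
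$U_\tau$.

At a closed point of $U_\tau$, the embedding dimension of $U'_{\FF_p}$ is
at most $N^2=\dim U_\tau$ by Lemma \ref{Le-mass}. So the two schemes have
the same local ring there, and $U_\tau$ is an open subscheme of
$U'_{\FF_p}$.

The formula which defines $G_\tau$ gives a lift to $\ZZ$. The
$\GL_N$-orbit of its generic fibre has dimension $N^2$. Let $T$ be the
reduced closure of this orbit in $U'$. It is flat over $\ZZ$, and
$T_{\FF_p}$ has pure dimension $N^2$ and meets $U_\tau$. So $T$ contains
the integral scheme $U_\tau$. For $z\in U_\tau$ the surjection
$\OOO_{U',z}\to\OOO_{T,z}$ is bijective modulo $p$ and has flat target. By
Nakayama's lemma it is bijective.
\end{proof}

\section{Smoothness of the finite display functor}

\subsection{The finite display functor}

We call an $\FF_p$-algebra \emph{good} if it is reduced and has a lift.
Smooth $\FF_p$-algebras, perfect rings, and power series rings over
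perfect fields are good. By \cite[Prop.~2.1]{La2}, the value on $W(R)$ of
the Dieudonn\'e crystal of a $p$-divisible group $H$ over $R$ is a display
$\Phi_R(H)$, functorially in $H$ and $R$.

Let $G$ be a finite group of type $\tau$ over a good ring $R$, with a
presentation $H^\bullet$. The complex $\Phi_R(H^\bullet)$ gives an object
$Z(G)$ of $\Ho(R)$ and an isomorphism $\Psi:\beta Z(G)\to\alpha Z(G)$.
Short exact sequences of pairs split, as one sees from a normal
decomposition of the quotient. So the left arrow of \eqref{Eq-roof}
induces a homotopy equivalence. Hence $(Z(G),\Psi)$ is functorial in $G$
and independent of the presentation.

Let $S$ be a lift of $R$ and put $X=X_\tau$. By the crystal property,
$\Phi_R(H^\bullet)$ is the base change of $Y_S(H^\bullet)$ under
$\varkappa$. This is compatible with $\Psi$ since $pF_1=F$ and $W(R)$ has
no $p$-torsion. The base change takes $\Lambda_a$ to $M_a$. By Lemmas
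\ref{Le-normal} and \ref{Le-type}, locally there is an isomorphism
$$
Z(G)\cong X_R\quad\text{in }\Ho(R).
$$
If we choose one, the class of $\Psi$ is a point of $\BBB_\tau(R)$. A
change of this choice, or an isomorphism of groups, gives an element of
$\AAA_\tau(R)$ which relates the corresponding points. Gluing these local
data gives a functor
\begin{equation}\label{Eq-good}
\GGG_\tau(R)\to\Disp_\tau(R).
\end{equation}
The lift $S$ served only to show that local isomorphisms exist. So
\eqref{Eq-good} commutes with all homomorphisms of good rings.

An isomorphism $Y_S(G)\cong X_S$ lifts to a homotopy equivalence of
projective resolutions and thus induces $Z(G)\cong X_R$. For such choices,
\eqref{Eq-good} is given on objects and isomorphisms by
\begin{equation}\label{Eq-formula}
G\mapsto\varkappa_*(\Psi),\qquad g\mapsto\varkappa_*(Y_S(g)).
\end{equation}

\begin{Prop}\label{Pr-phi}
The functors \eqref{Eq-good} extend to a morphism
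$\phi_\tau:\GGG_\tau\to\Disp_\tau$, uniquely up to unique isomorphism. It
is an equivalence on geometric points. For truncated BT groups of level
$n$ it coincides with $\phi_n$.
\end{Prop}

\begin{proof}
The stack $\GGG_\tau$ is the Zariski stack associated to the action of
$\GL_N$ on $U_\tau$. So a morphism $\GGG_\tau\to\Disp_\tau$ is an object
of $\Disp_\tau$ over $U_\tau$ with a descent datum over
$\GL_N\times U_\tau$. By Theorem \ref{Th-source} all schemes
$\GL_N^j\times U_\tau$ are smooth, so their affine open subschemes are
good. Thus the same data describe morphisms between the restrictions of
the two stacks to good rings. This proves the first assertion. The second
follows from \eqref{Eq-points} and \eqref{Eq-formula}.

Let $X=[0,2n]^r\oplus[1,2n+1]^s$. Then $\HHH([0,2n],[1,2n+1])$ is the
ideal $v(W_n)$ of $W_{n+1}$, and the other entries of $\HHH(X,X)$ lie in
$W_n$. So $\BBB_\tau$ and $\AAA_\tau$ are the schemes $X_{n,s}$ and
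$G_{n,s}$ of \cite[proof of Prop.~3.15]{La2}, whose quotient is the
corresponding component of $\Disp_n$. By its construction in
\cite[Prop.~4.1]{La2}, $\phi_n(G)$ is the cokernel of the $n$-truncation
of $\Phi_R(H^\bullet)$. This operation is homotopy invariant. It takes
$X_R$ to the standard truncated pair and a chain map to its class. So
$\phi_n$ agrees with \eqref{Eq-good} on good rings.
\end{proof}

\subsection{Smoothness}

The following completes the proof of Theorem \ref{Th-A}.

\begin{Thm}\label{Th-smooth}
The morphism $\phi_\tau$ is smooth.
\end{Thm}

\begin{proof}
Both stacks are smooth. So it suffices to show that for $G$ of type $\tau$
over an algebraically closed field $k$, every deformation of $\phi_\tau G$
over $k[\varepsilon]$ comes from a deformation of $G$ in $\GGG_\tau$. We
write $Y(G)=(X_{W(k)},\Psi)$ and consider the $k$-vector spaces
$$
\mathfrak a=\Lie\HHH(X,X)_k,\qquad
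\mathfrak b=\Lie\HHH(\alpha X,\alpha X)_k.
$$
An element $\xi\in\mathfrak b$ gives the deformation $(1+\xi)\Psi$. In
this way the set of isomorphism classes of deformations of $\phi_\tau G$
becomes the cokernel of
$$
D:\mathfrak a\to\mathfrak b,\qquad
D(\eta)=\alpha(\eta)-\Psi\beta(\eta)\Psi^{-1}.
$$

We say that an element of one of these Lie algebras has \emph{weight $j$}
if for all $\lambda\in k^\times$ the Witt vector $[\lambda]$ acts on it by
$\lambda^{p^j}$. The Lie algebra of an entry $W_\ell$ is the direct sum of
the lines $v^j[\varepsilon k]$ for $0\le j<\ell$. In the notation
\eqref{Eq-m}, this line has weight $j$ if $m$ is even and weight $j+1$ if
$m$ is odd. So $\mathfrak a=\bigoplus\mathfrak a_j$ and
$\mathfrak b=\bigoplus\mathfrak b_j$. Since $\alpha$ and composition are
linear, they preserve weights. Since $\beta$ is $f$-linear, it lowers
positive weights by one.

On each entry, $\alpha$ is induced by the inclusion
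$J_m\subseteq J_{2\fl m}$, which is $1$ or $v$ in coordinates. Therefore
$\alpha:\mathfrak a_j\to\mathfrak b_j$ is surjective for $j\ge1$. It
follows that $\mathfrak b_j\subseteq D(\mathfrak a)+\mathfrak b_{j-1}$ for
$j\ge1$, and by induction
$$
\mathfrak b=D(\mathfrak a)+\mathfrak b_0.
$$
The elements of $\mathfrak b_0$ have the form $[\varepsilon]\gamma$ with
$\gamma\in\End_{W(k)}(P(G))$. It remains to realise these.

Let $Z^0\subseteq Z^1$ be the windows of a presentation of $G$, with even
parts $P^0\subseteq P^1$. We lift $\gamma$ to an endomorphism
$\tilde\gamma$ of $P^1$; it preserves $P^0$. Let $S=W(k)[[x]]$. The
modules $Z^i\otimes_{W(k)}S$ with the isomorphisms
$(1+x\tilde\gamma)\Psi$ form an isogeny of windows over $S$. By Lemma
\ref{Le-monomial} it defines a finite group $\tilde G$ over $k[[x]]$ which
deforms $G$, and
$$
Y_S(\tilde G)=(X_S,(1+x\gamma)\Psi).
$$
By Lemma \ref{Le-type}, $\tilde G$ has type $\tau$. We have
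$\varkappa(x)=[x]$, so \eqref{Eq-formula} gives
$\phi_\tau\tilde G=(1+[x]\gamma)\Psi$. The reduction of $\tilde G$ modulo
$x^2$ is the required deformation.
\end{proof}

\section{The band}

In this section we prove Theorem \ref{Th-B}. By Theorem \ref{Th-A} and
Lemma \ref{Le-gerbe}, the assertion on torsors holds, and $\uAut^o(G)$ is
infinitesimal and finite locally free. As $\GGG_\tau$ is connected, its
order depends only on $\tau$; we denote it by $o(\tau)$.

\subsection{Null homomorphisms}

Let $G,G'$ be finite groups over an algebraically closed field $k$, of
arbitrary types. We fix isomorphisms $Y(G)\cong X_{W(k)}$ and
$Y(G')\cong X'_{W(k)}$ as in Lemma \ref{Le-type}. Let $R$ be a monomial
ring with lift $S$. We call $u:G_R\to G'_R$ \emph{null} if
$\varkappa_*(Y_S(u))=0$. This property is stable under composition on
either side with homomorphisms between groups defined over $k$.

\begin{Lemma}\label{Le-null}
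For $g\in\Aut(G_R)$ we have $\phi_\tau(g)=\varkappa_*(Y_S(g))$. Thus $g$
lies in $\uAut^o(G)$ if and only if $g-1$ is null.
\end{Lemma}

\begin{proof}
Let $R'\to R$ and $S'\to S$ be the defining surjections from power series
rings. The ring $R''=R'\times_RR'$ is local and reduced, and
$S''=S'\times_SS'$ is a lift of it. We glue two copies of $G_{R'}$ along
$g$ to a finite group $G''$ over $R''$. It has type $\tau$ by Lemma
\ref{Le-type}, so $Y_{S''}(G'')\cong X_{S''}$ by Lemma \ref{Le-normal}.
Over the two copies of $S'$, this isomorphism differs from the fixed one
by automorphisms $w_1,w_2$ of $X_{S'}$. Then $Y_S(g)$ is the reduction of
$w_2w_1^{-1}$. Formula \eqref{Eq-formula} holds over the good rings $R''$
and $R'$, and $\phi_\tau$ commutes with base change. So $\phi_\tau(g)$ is
the reduction of $\varkappa_*(w_2)\varkappa_*(w_1)^{-1}$.
\end{proof}

\begin{Lemma}\label{Le-twist}
Let $u:G_R\to G'_R$ be null. If $p^iF=0$ for $G$, or if $p^iV=0$ for $G'$,
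then $u^{(p^i)}=0$.
\end{Lemma}

\begin{proof}
Let $y\in S$ be such that $\varkappa(y)$ vanishes in $W_\ell(R)$, where
$\ell\ge1$. The first $\ell$ components $y_j$ of $\varkappa(y)\in W(S)$
lie in $pS$, and so
$$
\sigma^{\ell-1}(y)=\sum_{j<\ell}p^jy_j^{p^{\ell-1-j}}\in p^\ell S.
$$
Now let $p^{\cl m}y$ be the entry of $Y_S(u)$ from $[a,b]$ to $[c,d]$; we
may assume that $\ell\ge1$. By \eqref{Eq-kappa} we get
$\sigma^e(y)\in p^\ell S$, where $e=\ell-1$ if $m$ is even and $e=\ell$ if
$m$ is odd. In both cases $e=\cl{m'}-\fl m-1$, that is,
$$
e=\min(\fl b-\fl a,\ \fl d-\fl c)+\epsilon(a,d)-1.
$$
Hence $e\le\fl b-\cl a$ and $e\le\cl d-\fl c-1$. These bounds are the
lengths of the cyclic module $\pi Q$ of $[a,b]_{W(k)}$ and of the cyclic
module $\pi P$ of $[c,d]_{W(k)}$. By \eqref{Eq-FV} and the hypothesis, one
of them is at most $i$. So $Y_S(u^{(p^i)})=(\sigma^i)^*Y_S(u)$ is zero,
and Lemma \ref{Le-monomial} applies.
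\end{proof}

\subsection{The order}

The coordinate ring of an infinitesimal group scheme over $k$ is a
monomial ring. We apply Lemma \ref{Le-null} to the universal point $1+u$
of $\uAut^o(G)$, and Lemma \ref{Le-twist} to the compositions of $u$ with
$K_i\to G$ and $G\to C_i$. This gives
\begin{equation}\label{Eq-incl}
\uAut^o(G)\subseteq1+\NNN(G)
\end{equation}
over $k$. As in Drinfeld's treatment of truncated BT groups \cite{Dr}, we
obtain equality by comparing orders.

\begin{Lemma}\label{Le-upper}
For $G$ of type $\tau$ over $k$, the order of $\NNN(G)$ is at most
$p^{\delta(\tau)}$.
\end{Lemma}

\begin{proof}
The group $\NNN(G)$ is infinitesimal since $K_i=G$ for large $i$. For
finite groups $A,B$ over $k$ we have
$\Lie\uHom(A,B)=\Hom(A,\mathbb G_a)\otimes\Lie B$. So the cotangent space
of $\uHom(A,B)$ at zero is $\omega_{A^\vee}\otimes\omega_B$. Let
$\Omega_i\subseteq\omega_{G^\vee}$ be the image of $\omega_{K_i^\vee}$,
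and let $\Omega'_j\subseteq\omega_G$ be the image of $\omega_{C_j}$. These
are increasing exhaustive filtrations.

By the equivalence between groups of height one and their Lie algebras,
$p^{\dim\Omega_i}$ is the order of the image of $K_i$ in $\Coker V$, and
$p^{\dim\Omega'_j}$ is the order of the image of $\Ker F$ in $C_j$. By
\eqref{Eq-FV}, $\dim\Omega_i$ is the number of segments of length
$\le2i+1$ with generator in $Q$, and $\dim\Omega'_j$ is the number of
segments of length $\le2j+1$ with socle in $Q$. With $r_0=s_0=0$ we get
$$
\dim\Omega_i/\Omega_{i-1}=r_i+t_i,\qquad
\dim\Omega'_j/\Omega'_{j-1}=s_j+t_j.
$$
So the cotangent space of $\uEnd(G)$ has a basis consisting of
$(r_i+t_i)(s_j+t_j)$ elements of $\Omega_i\otimes\Omega'_j$ for each
$i,j\ge0$. We represent such an element by a function $z$ vanishing at
zero, pulled back from $\uHom(K_i,G)$ if $i\le j$ and from $\uHom(G,C_j)$
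otherwise. By definition, $\NNN(G)$ maps into the $i$-th, respectively
$j$-th, Frobenius kernel of this group. Hence $z^{p^{\min(i,j)}}$ vanishes
on $\NNN(G)$. The functions $z$ generate the coordinate ring of $\NNN(G)$,
and the bound follows.
\end{proof}

\begin{Lemma}\label{Le-lower}
We have $o(\tau)\ge p^{\delta(\tau)}$.
\end{Lemma}

\begin{proof}
Assume first that all $t_i$ are zero; compare \cite[Rem.~4.8]{La2}. Let
$u:\ZZ/p^i\ZZ\to\mu_{p^j}$ be a homomorphism over a monomial ring, and let
$y=\varkappa_*(Y_S(u))$. On $\HHH([0,2i],[1,2j+1])=W_{\min(i,j)}$ we have
$\alpha=v$ and $\beta=1$ in coordinates. Since $Y_S(u)$ commutes with
$\Psi$, the element $y$ is a unit multiple of $v(y)$. So $y=0$, and $u$ is
null. Thus $\uAut^o(G_\tau)$ contains
$\prod_{i,j}\mu_{p^{\min(i,j)}}^{r_is_j}$, which has order
$p^{\delta(\tau)}$.

In general, let $G_0$ be obtained from $G_\tau$ by replacing each factor
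$E[p^iF]$ by $E[p^i]$. Its type $\tau_0$ is $(r_i+t_i,s_i+t_i,0)$, so
$\delta(\tau_0)=\delta(\tau)$. We have an inclusion $G_0\to G_\tau$, and
an epimorphism $G_\tau\to G_0$ given by $F$ on the factors $E[p^iF]$.
Together they define a monomorphism $\uEnd(G_0)\to\uEnd(G_\tau)$ which
preserves null homomorphisms. By Lemma \ref{Le-null} it maps the
infinitesimal scheme $\uAut^o(G_0)-1$ into $\uAut^o(G_\tau)-1$. Hence
$o(\tau)\ge o(\tau_0)\ge p^{\delta(\tau)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-B}]
By Lemmas \ref{Le-upper} and \ref{Le-lower}, \eqref{Eq-incl} is an
equality, and $o(\tau)=p^{\delta(\tau)}$. It remains to treat the
universal group $G$ over the integral scheme $U_\tau$. Since $\uAut^o(G)$
is flat, the inclusion \eqref{Eq-incl} extends from the geometric generic
fibre to $U_\tau$. The scheme $\NNN(G)$ is finite, being affine of finite
type and annihilated by a power of Frobenius. A surjection from a finite
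module to a projective module which is bijective in all fibres is
bijective. So $\uAut^o(G)=1+\NNN(G)$.

By flatness, it suffices to prove $\NNN(G)^2=0$ at the generic point;
commutativity then follows. Let $p^n$ annihilate $G$. In each fibre put
$$
G^\flat=\operatorname{Im}\Bigl(\bigoplus_{i=0}^nG[p^i]^{(p^i)}
\xrightarrow{V^i}G\Bigr),\qquad
G^\sharp=\Ker\Bigl(G\xrightarrow{F^j}\prod_{j=0}^nC_j^{(p^j)}\Bigr).
$$
A point $u$ of $\NNN(G)$ annihilates $G^\flat$ because
$uV^i=V^iu^{(p^i)}$ and $G[p^i]\subseteq K_i$. It maps $G$ into $G^\sharp$
because $F^ju=u^{(p^j)}F^j$. So we need only show that $G^\flat=G^\sharp$
at the generic point.

We always have $G^\flat\subseteq G^\sharp$: on $G[p^i]^{(p^i)}$, the map
$F^jV^i$ is zero if $j\ge i$ and factors through $p^jV$ if $j<i$. Equality
holds for $G_\tau$. Indeed, $G^\sharp=0$ for $\ZZ/p^i\ZZ$, and $G^\flat=G$
for $\mu_{p^i}$. For $E[p^iF]$ we have $p^iV=0$, and thus
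$G^\sharp\subseteq E[F^i]=V^i(E[p^i])\subseteq G^\flat$. Under
generisation the order of a kernel cannot increase, and the order of an
image cannot decrease. So equality holds at the generic point.
\end{proof}

\section{Non-existence of extensions}

\subsection{The stack of all finite groups}

\begin{proof}[Proof of Theorem \ref{Th-D} \textup{(a)}]
We show that each connected component of $\XXX$ contains an \'etale group.
Each point of $\XXX$ lies in some $\GGG_\tau\subseteq\XXX$, which is
connected and contains $G_\tau$. So it suffices to connect each factor of
$G_\tau$ to an \'etale group without increasing its exponent. Consider the
universal deformation of $E$ over $\FF_p[[x]]$, whose generic fibre is
ordinary. The kernel of $p^iF$ connects $E[p^iF]$ with
$\ZZ/p^i\ZZ\times\mu_{p^{i+1}}$ and is annihilated by $p^{i+1}$. The
kernels of $F^i$ and of $V^i$ are annihilated by $p^i$. They connect
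$\mu_{p^i}$ and $\ZZ/p^i\ZZ$, respectively, with $E[F^i]=E[V^i]$.

Let $\psi$ be a morphism as in the theorem. By Lemma \ref{Le-gerbe} its
relative inertia group is infinitesimal of locally constant order. It is
trivial at an \'etale group, whose automorphism group scheme is \'etale.
So it is trivial everywhere, and the diagonal of $\psi$ is an isomorphism.
A smooth monomorphism is an open immersion. The last assertion follows
from Theorem \ref{Th-B}.
\end{proof}

\subsection{Lifts modulo $p^2$}

Let $k$ be an algebraic closure of $\FF_p$.

\begin{Lemma}\label{Le-additive}
The group $\NNN_n=\NNN(E_k[p^n])$ is isomorphic to $\alpha_{p^n}$.
\end{Lemma}

\begin{proof}
It is infinitesimal of order $p^n$, and its Lie algebra lies in the
one-dimensional space $\Lie\uEnd(E_k[p^n])$. Composition with
$p:E[p^{n+1}]\to E[p^n]$ and with the inclusion preserves null
homomorphisms, so it embeds $\NNN_n$ into $\NNN_{n+1}$. The union is a
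formal Lie group $\Gamma$ of dimension one, with commuting left and right
actions of $\End(E_k)$. Let $B$ be the quaternion algebra
$\End(E_k)\otimes\QQ$. If $\Gamma$ had finite height, we would get a
unital homomorphism from $B\otimes B^{\mathrm{op}}\cong M_4(\QQ)$ to the
division algebra $\End(\Gamma)\otimes\QQ$, which is absurd. So $\Gamma$ is
the formal additive group.
\end{proof}

\begin{Lemma}\label{Le-nolift}
A finite group $A$ over $k$ which has a direct factor $\alpha_{p^n}$ with
$n\ge1$ does not lift to a finite group over $W_2(k)$.
\end{Lemma}

\begin{proof}
Assume that it does. Choose a presentation of a lift, and let
$\partial:Z^0\to Z^1$ be the windows of its special fibre. We view $Q^i$
as a submodule of $P^i$. The Hodge filtrations over $W_2(k)$ are direct
summands $L^i$ of $P^i/p^2P^i$ which lift $Q^i/pP^i$, and
$\partial(L^0)\subseteq L^1$.

For $\alpha_{p^n}$ we have $\pi P=0$ and $\pi Q\ne P$ by \eqref{Eq-FV}. So
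$Y(A)$ contains the segment $[1,2]$, and $\partial$ has the direct summand
$\Lambda_2\to\Lambda_1$ by Lemma \ref{Le-normal}. Thus there are
$y_0\in Q^0$ and $y_1\in P^1$ with $\partial y_0=py_1$ and
$y_1\notin Q^1+\partial P^0$. Choose $y\in P^0$ such that $y_0+py$ maps to
$L^0$. Then $p(y_1+\partial y)$ maps to the direct summand $L^1$. This
implies $y_1+\partial y\in Q^1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-D} \textup{(b)}]
Let $\psi:\XXX\to\YYY$ be a lift of $\phi_\tau$ with $\XXX$ and $\YYY$
flat over $\ZZ/p^2\ZZ$. Then $\XXX$, $\YYY$, and $\psi$ are smooth. By
Lemma \ref{Le-gerbe} the relative inertia group $\mathcal I$ is finite
locally free. Its fibre at $G_\tau$ is of multiplicative type by the proof
of Lemma \ref{Le-lower}. So its reduction modulo $p$ is of multiplicative
type over a dense open substack. A flat infinitesimal deformation of a
finite group of multiplicative type is again of multiplicative type
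\cite[Exp.~X, 2.3]{SGA3}. Hence $\mathcal I$ is commutative over a dense
open substack of $\XXX$. This substack is schematically dense since $\XXX$
is smooth, so $\mathcal I$ is commutative.

Since $r_ns_n\ne0$, there is a group $G=E_k[p^n]\times G'$ of type $\tau$.
As a point of $\XXX$ it lifts to $W_2(k)$. Therefore
$\uAut^o(G)\cong\NNN(G)$ lifts to a finite group over $W_2(k)$. But the
two-sided ideal $\NNN(G)$ has the direct factor $\NNN_n$. This contradicts
Lemmas \ref{Le-additive} and \ref{Le-nolift}.
\end{proof}

\end{document}
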